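\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\ym}{\mathfrak{Y}}
\newcommand{\hecke}{\mathscr{H}}
\newcommand{\cont}{\mathscr{C}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\esper}{\mathbb{E}}

\title{A short proof of the central limit theorem for the characters\\ of the infinite symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\'eliot proved that the random character values attached to any point of the Thoma simplex have gaussian fluctuations. We deduce this theorem, in about a page, from the central limit theorem for independent variables: it suffices to restrict the character to a Young subgroup and to compare two variances. No moment or cumulant of order higher than two is needed. We then give direct proofs of the companion theorems on random measures, on the rows of the random partitions and on the infinite Hecke algebra.
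\end{abstract}

Let $\sym_n$ be the \textbf{symmetric group} on $\{1,\ldots,n\}$, and let $\sym_\infty=\bigcup_n\sym_n$. The irreducible representations $V^\lambda$ of $\sym_n$ are indexed by the set $\ym_n$ of \textbf{partitions} of $n$. We write $\chi^\lambda$ for the character of $V^\lambda$ divided by its dimension $\dim\lambda$; it is real-valued. A point $\omega=(\alpha,\beta)$ of the \textbf{Thoma simplex} consists of two non-increasing sequences of non-negative numbers such that $\gamma=1-\sum_i\alpha_i-\sum_i\beta_i\geq 0$. Put
$$p_1=1,\qquad p_a=\sum_i\alpha_i^a+(-1)^{a-1}\sum_i\beta_i^a\quad(a\geq 2),\qquad p_\mu=\prod_i p_{\mu_i}.$$
By Thoma's theorem \cite{Tho64}, the extremal characters of $\sym_\infty$ are the functions $\chi^\omega(\sigma)=p_\mu$, where $\mu$ is the cycle type of $\sigma$. In particular, they are \textbf{multiplicative}: $\chi^\omega(\sigma\tau)=\chi^\omega(\sigma)\chi^\omega(\tau)$ when $\sigma$ and $\tau$ have disjoint supports. Being central, normalized and positive definite, $\chi^\omega$ defines a probability measure $\proba_{n,\omega}$ on $\ym_n$ by
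\begin{equation}\label{mean}
\chi^\omega(\sigma)=\sum_{\lambda\in\ym_n}\proba_{n,\omega}[\lambda]\,\chi^\lambda(\sigma)\qquad(\sigma\in\sym_n).
\end{equation}

Kerov and Vershik \cite{KV81} showed that $\chi^\lambda(\sigma)$ tends to $\chi^\omega(\sigma)$ in probability under these measures. The corresponding central limit theorem is due to M\'eliot \cite[Theorem 17]{Mel11}, and it is Theorem \ref{characters} below. His proof bounds the cumulants of all orders, by means of the algebra of partial permutations and of \'Sniady's theory \cite{Sni06}. F\'eray, M\'eliot and Nikeghbali later bounded these cumulants with non-commutative dependency graphs, which also gives speeds of convergence and moderate deviations (\cite[Chapter 11]{FMN16}, \cite{FMN20}). When $\alpha$ has finite support and sum $1$, the character values are quantum $U$-statistics; Gu\c{t}\u{a} and Butucea \cite{GB10} treat such statistics by a Hoeffding decomposition and the quantum central limit theorem. Bufetov \cite{Buf12} obtained the fluctuations of the rows and columns, for distinct parameters, by an analysis of the Robinson--Schensted--Knuth (RSK) algorithm.\medskip

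Our proof uses none of these tools. Restricting $V^\lambda$ to a product of copies of $\sym_k$ produces independent random partitions of size $k$, and $\chi^\lambda(\sigma)$ is a conditional expectation of the average of their character values. For large $k$, this conditioning removes almost no variance at the scale $1/n$, so it hardly changes the random variable. The ingredients have classical models. Hoeffding computed the variance of a $U$-statistic by counting overlaps \cite{Hoe48}, and represented it as a mean of averages over disjoint blocks \cite{Hoe63}. A comparison of variances with large blocks also drives Newman's central limit theorem \cite{New80}. To our knowledge, this argument has not been applied to the characters of $\sym_\infty$ before.\medskip

Section \ref{young} contains the whole proof. The other sections recover the remaining main results of \cite{Mel11}. In Section \ref{jucys} we treat the random measures attached to the partitions, for all test functions of class $\cont^1$ (\cite[Theorem 18]{Mel11}). In Section \ref{rows}, which is independent of the others, we obtain the functional limit theorem for the rows (\cite[Theorem 25]{Mel11}) by a change of measure. Section \ref{quantum} deals with the Hecke algebras (\cite[Theorem 29]{Mel11}).

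\section{Young subgroups and the central limit theorem for characters}\label{young}

In this section, $\omega$ is an arbitrary point of the Thoma simplex. We need one coupling and one covariance.

\subsection{Independent partitions obtained by restriction}

\begin{lemma}\label{coupling}
Let $n\geq mk$. One can couple a partition $\lambda$ of law $\proba_{n,\omega}$ with independent partitions $\nu_1,\ldots,\nu_m$ of law $\proba_{k,\omega}$, in such a way that
$$\esper[\chi^{\nu_j}(\sigma)\mid\lambda]=\chi^\lambda(\sigma)\qquad\text{for all }\sigma\in\sym_k\text{ and all }j.$$
\end{lemma}

\begin{proof}
Embed $(\sym_k)^m$ in $\sym_n$ by letting its factors act on $m$ disjoint blocks of size $k$. The restriction of $\chi^\lambda$ to this \textbf{Young subgroup} is a convex combination of its normalized irreducible characters:
\begin{equation}\label{restriction}
\chi^\lambda(g_1,\ldots,g_m)=\sum_{\nu\in(\ym_k)^m}K(\lambda,\nu)\,\chi^{\nu_1}(g_1)\cdots\chi^{\nu_m}(g_m).
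\end{equation}
Given $\lambda$, choose $\nu$ with probability $K(\lambda,\nu)$. Taking $g_j=\sigma$ and the other $g_i$ equal to the identity gives the conditional expectation. Averaging \eqref{restriction} over $\lambda$ gives
$$\esper[\chi^{\nu_1}(g_1)\cdots\chi^{\nu_m}(g_m)]=\chi^\omega(g_1,\ldots,g_m)=\chi^\omega(g_1)\cdots\chi^\omega(g_m).$$
Since the irreducible characters of $(\sym_k)^m$ are linearly independent, $\nu$ has law $(\proba_{k,\omega})^{\otimes m}$.
\end{proof}

\subsection{Covariances of the character values}

For two partitions $\mu$ and $\rho$, set
$$C_\omega(\mu,\rho)=\sum_{a\in\mu,\ b\in\rho}ab\;p_{\mu\setminus a}\,p_{\rho\setminus b}\,(p_{a+b-1}-p_a\,p_b).$$
Here the parts are counted with multiplicity, and $\mu\setminus a$ is $\mu$ with one part $a$ removed. Parts equal to $1$ have no effect on this quantity.

\begin{lemma}\label{covariance}
If $\sigma$ and $\tau$ have cycle types $\mu$ and $\rho$, then under $\proba_{n,\omega}$,
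$$\mathrm{cov}\big(\chi^\lambda(\sigma),\chi^\lambda(\tau)\big)=\frac{C_\omega(\mu,\rho)}{n}+O(n^{-2}).$$
\end{lemma}

\begin{proof}
Let $g$ be uniform in $\sym_n$. By Schur's lemma, the mean of $g\tau g^{-1}$ acts on $V^\lambda$ as the scalar $\chi^\lambda(\tau)$, so $\chi^\lambda(\sigma)\chi^\lambda(\tau)=\esper_g[\chi^\lambda(\sigma g\tau g^{-1})]$. By \eqref{mean}, the covariance equals
$$\esper_g\big[\chi^\omega(\sigma g\tau g^{-1})-\chi^\omega(\sigma)\chi^\omega(\tau)\big].$$
The bracket is bounded, and it vanishes when the supports of $\sigma$ and $g\tau g^{-1}$ are disjoint. These supports share two points or more with probability $O(n^{-2})$. Now fix a cycle of $\sigma$ of length $a\geq2$ and a cycle of $\tau$ of length $b\geq2$. With probability $ab/n+O(n^{-2})$, the supports share exactly one point, which lies on the first cycle and on the image by $g$ of the second. In the product, these two cycles then merge into one cycle of length $a+b-1$, and the other cycles are unchanged. In that case the bracket equals $p_{\mu\setminus a}\,p_{\rho\setminus b}\,(p_{a+b-1}-p_ap_b)$.
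\end{proof}

\subsection{Gaussian behaviour of the characters}

\begin{theorem}[M\'eliot]\label{characters}
Let $\sigma_1,\ldots,\sigma_r\in\sym_\infty$ have cycle types $\mu^{(1)},\ldots,\mu^{(r)}$, and let $\lambda$ have law $\proba_{n,\omega}$. As $n\to\infty$, the vector
$$\Big(\sqrt n\,\big(\chi^\lambda(\sigma_i)-\chi^\omega(\sigma_i)\big)\Big)_{1\leq i\leq r}$$
converges in law to a centered gaussian vector with covariances $C_\omega(\mu^{(i)},\mu^{(j)})$.
\end{theorem}

\begin{proof}
Fix $t\in\R^r$ and put $T(\lambda)=\sum_it_i\,(\chi^\lambda(\sigma_i)-\chi^\omega(\sigma_i))$. Under $\proba_{n,\omega}$ this variable is centered, and by Lemma \ref{covariance} its variance $v_n$ satisfies
$$nv_n\longrightarrow v=\sum_{i,j}t_it_j\,C_\omega(\mu^{(i)},\mu^{(j)}).$$
Fix $k$ such that all the $\sigma_i$ lie in $\sym_k$. Apply Lemma \ref{coupling} with $m=\lfloor n/k\rfloor$, and set
$$M=\frac{T(\nu_1)+\cdots+T(\nu_m)}{m}.$$
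By the classical central limit theorem, $\sqrt n\,M$ converges in law to $\mathcal N(0,kv_k)$. Since $\esper[M\mid\lambda]=T(\lambda)$,
\begin{equation}\label{pythagoras}
n\,\esper\big[(M-T(\lambda))^2\big]=n\Big(\frac{v_k}{m}-v_n\Big)\longrightarrow kv_k-v.
\end{equation}
The inequality $|\E^{\I x}-\E^{\I y}|\leq|x-y|$ therefore gives
$$\limsup_{n\to\infty}\Big|\esper\big[\E^{\I\sqrt n\,T(\lambda)}\big]-\E^{-kv_k/2}\Big|\leq\sqrt{kv_k-v}.$$
Letting $k\to\infty$, we get $\esper[\E^{\I\sqrt n\,T(\lambda)}]\to\E^{-v/2}$ for every $t$, and L\'evy's continuity theorem ends the proof.
\end{proof}

\begin{remark}
Lemma \ref{covariance} is only needed to identify the covariances. Indeed, the left side of \eqref{pythagoras} is non-negative, so $\limsup_n nv_n\leq kv_k$ for all large $k$, and this already forces $nv_n$ to converge. The existence of a gaussian limit is thus a consequence of multiplicativity alone.
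\end{remark}

\section{Jucys--Murphy elements and the fluctuations of the random measures}\label{jucys}

The \textbf{Frobenius coordinates} of $\lambda\in\ym_n$ are $a_i=\lambda_i-i+\frac12$ and $b_i=\lambda'_i-i+\frac12$, where $\lambda'$ is the conjugate partition and $i$ runs over the diagonal boxes. Consider the probability measures on $[-1,1]$
$$X_\lambda=\sum_i\frac{a_i}{n}\,\delta_{a_i/n}+\sum_i\frac{b_i}{n}\,\delta_{-b_i/n},\qquad X_\omega=\sum_i\alpha_i\,\delta_{\alpha_i}+\sum_i\beta_i\,\delta_{-\beta_i}+\gamma\,\delta_0,$$
and put $\nabla_n=\sqrt n\,(X_\lambda-X_\omega)$. Notice that $X_\omega(x^k)=p_{k+1}$. Theorem \ref{characters} will describe $\nabla_n(f)$ for polynomials $f$. The passage to $\cont^1$ functions requires a bound that is uniform in $n$, for which \cite{Mel11} appeals to a random Banach--Steinhaus theorem. We prove an explicit bound instead.

\subsection{Sums of transpositions and their spectral measures}

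Characters are extended linearly to the group algebras of the finite symmetric groups, in which $g^*=g^{-1}$. If $\chi$ is $\chi^\lambda$ or $\chi^\omega$, we write $\|A\|_\chi=\chi(A^*A)^{1/2}$. The following trace inequalities are standard.

\begin{lemma}\label{trace}
Let $A$ and $B$ be self-adjoint, with spectra in $[-1,1]$. For $f$ of class $\cont^1$, respectively $\cont^2$,
\begin{align}
\|f(A)-f(B)\|_\chi&\leq\|f'\|_\infty\,\|A-B\|_\chi,\label{lipschitz}\\
\big|\chi\big(f(B)-f(A)-f'(A)(B-A)\big)\big|&\leq\tfrac12\,\|f''\|_\infty\,\|A-B\|_\chi^2.\label{taylor}
\end{align}
\end{lemma}

\begin{proof}
Let $P_x$ and $Q_y$ be the spectral projections of $A$ and $B$. The numbers $\pi(x,y)=\chi(P_xQ_y)=\|P_xQ_y\|_\chi^2$ form a probability measure, and $\chi(u(A)v(B))=\sum\pi(x,y)\,u(x)v(y)$ for all functions $u,v$. In particular, $\|f(A)-f(B)\|_\chi^2=\sum\pi(x,y)\,(f(x)-f(y))^2$. Both claims follow by integrating the scalar inequalities against $\pi$.
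\end{proof}

For a finite set $I$ and a point $i\notin I$, let $Z_{i,I}=\frac1{|I|}\sum_{j\in I}(i\,j)$. The limits of these averages are basic tools in \cite{Oko97,GK10}. A product of $k$ distinct transpositions $(i\,j)$ with the same $i$ is a cycle of length $k+1$. Hence, if $c_{k+1}$ denotes such a cycle and $k$ is fixed,
\begin{equation}\label{moments}
\chi\big((Z_{i,I})^k\big)=\chi(c_{k+1})+O(1/|I|),
\end{equation}
uniformly in $\chi$. For the same reason, if $I$ and $I'$ are disjoint,
\begin{equation}\label{stars}
\|Z_{i,I}-Z_{i,I'}\|_{\chi^\omega}^2=(1-p_3)\Big(\frac1{|I|}+\frac1{|I'|}\Big)\leq\frac1{|I|}+\frac1{|I'|}.
\end{equation}

The \textbf{Jucys--Murphy elements} are $J_k=\sum_{j<k}(j\,k)$. The \textbf{content} of the box in row $i$ and column $j$ is $j-i$. We use the classical fact \cite{Juc74,OV04} that $V^\lambda$ has a basis indexed by the standard tableaux of shape $\lambda$, in which each $J_k$ acts diagonally by the content of the box numbered $k$. Define a probability measure $Y_\lambda$ on $[-1,1]$ by
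$$Y_\lambda(f)=\chi^\lambda\big(f(J_n/n)\big).$$
This is Kerov's cotransition measure, rescaled; the study of diagrams through such spectral measures goes back to Biane \cite{Bia98}.

\subsection{Two estimates}

We compare $Y_\lambda$ first with $X_\lambda$, and then with $X_\omega$.

\begin{lemma}\label{deterministic}
For every $\lambda\in\ym_n$ and every $f$ of class $\cont^2$, respectively $\cont^1$,
$$|X_\lambda(f)-Y_\lambda(f)|\leq\frac{\|f''\|_\infty}{2n},\qquad|X_\lambda(f)-Y_\lambda(f)|\leq\frac{3\,\|f'\|_\infty}{2\sqrt n}.$$
\end{lemma}

\begin{proof}
Let $F(x)=xf(x)$ and $h=\frac1{2n}$. Telescoping along the diagonal hooks gives
$$X_\lambda(f)=\sum_i\big(F(a_i/n)-F(-b_i/n)\big)=\sum_z\big(F(z+h)-F(z-h)\big),$$
where $nz$ runs over the contents of the $n$ boxes of $\lambda$. Expanding $f(z\pm h)$ to first order shows that each term is within $h^2\|f''\|_\infty$ of $F'(z)/n$. Hence $nX_\lambda(f)$ is within $\frac14\|f''\|_\infty$ of
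$$S=\sum_zF'(z)=\sum_{k=1}^n\chi^\lambda\big(F'(J_k/n)\big).$$
Put $y_k=\chi^\lambda(f(J_k/n))$ and $y_0=0$. For $j<k$, the element $J_k-(j\,k)$ is conjugate to $J_{k-1}$. Apply \eqref{taylor} to $A=J_k/n$ and $B=A-(j\,k)/n$, and sum over $j<k$. Since $F'(x)=f(x)+xf'(x)$, the result reads
$$\Big|ky_k-(k-1)y_{k-1}-\chi^\lambda\big(F'(J_k/n)\big)\Big|\leq\frac{k-1}{2n^2}\,\|f''\|_\infty.$$
Summing over $k$, we see that $nY_\lambda(f)=ny_n$ is also within $\frac14\|f''\|_\infty$ of $S$. This proves the first bound.

For the second one, extend $f$ to $\R$ by its tangent lines at $\pm1$, and let $f_\eta(x)$ be its mean on $[x-\eta,x+\eta]$. Then $\|f-f_\eta\|_\infty\leq\frac\eta2\|f'\|_\infty$ and $\|f_\eta''\|_\infty\leq\frac1\eta\|f'\|_\infty$. Apply the first bound to $f_\eta$ with $\eta=n^{-1/2}$.
\end{proof}

\begin{lemma}\label{variance}
For $n\geq3$ and $f$ of class $\cont^1$, one has $\esper\big[(Y_\lambda(f)-X_\omega(f))^2\big]\leq19\,\|f'\|_\infty^2/n$ under $\proba_{n,\omega}$.
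\end{lemma}

\begin{proof}
Write $\chi=\chi^\omega$. We may assume that $X_\omega(f)=0$ and $\|f'\|_\infty\leq1$, so that $|f|\leq2$. Conjugation by $\sym_n$ permutes transitively the elements $D_i=\frac1n\sum_{j\leq n,\,j\neq i}(i\,j)$, and $D_n=J_n/n$. So $\frac1n\sum_{i\leq n}f(D_i)$ is central and acts on $V^\lambda$ as the scalar $Y_\lambda(f)$. By \eqref{mean},
$$\esper[Y_\lambda(f)^2]=\tfrac1n\,\chi\big(f(D_1)^2\big)+\big(1-\tfrac1n\big)\,\chi\big(f(D_1)f(D_2)\big).$$
For $i=1,2$, let $A_i=Z_{i,\{3,\ldots,n\}}$. Then $D_i-A_i=((1\,2)-2A_i)/n$ has norm at most $3/n$, so \eqref{lipschitz} and the Cauchy--Schwarz inequality give
$$\esper[Y_\lambda(f)^2]\leq\frac4n+\frac{12}n+\big|\chi\big(f(A_1)f(A_2)\big)\big|.$$
Choose disjoint sets $I_1$ and $I_2$, each made of $N$ integers larger than $n$, and let $B_i=Z_{i,I_i}$. By \eqref{moments} and polynomial approximation, $\chi(f(B_i))\to X_\omega(f)=0$ as $N\to\infty$. In each of the pairs $(A_1,B_2)$, $(B_1,A_2)$ and $(B_1,B_2)$, the two elements involve disjoint sets of points. By multiplicativity, $\chi(f(A_1)f(B_2))$, $\chi(f(B_1)f(A_2))$ and $\chi(f(B_1)f(B_2))$ factorize, and hence tend to $0$. Therefore
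$$\chi\big(f(A_1)f(A_2)\big)=\lim_{N\to\infty}\chi\big((f(A_1)-f(B_1))\,(f(A_2)-f(B_2))\big).$$
By Cauchy--Schwarz, \eqref{lipschitz} and \eqref{stars}, this is at most $\frac1{n-2}\leq\frac3n$ in absolute value.
\end{proof}

\subsection{Gaussian behaviour of the random measures}

As in the proof given in \cite{Mel11}, the convergence of random linear forms means the joint convergence in law of their values on any finite family of test functions.

\begin{theorem}[M\'eliot]\label{measures}
Under $\proba_{n,\omega}$, the form $\nabla_n$ converges to a centered gaussian element $\nabla_\infty$ of the dual of $\cont^1([-1,1])$, with
$$\mathrm{cov}\big(\nabla_\infty(f),\nabla_\infty(g)\big)=X_\omega\big((xf)'(xg)'\big)-X_\omega\big((xf)'\big)\,X_\omega\big((xg)'\big).$$
\end{theorem}

\begin{proof}
By Lemma \ref{deterministic} and \eqref{moments}, $X_\lambda(x^k)=\chi^\lambda(c_{k+1})+O(1/n)$ uniformly in $\lambda$. By Theorem \ref{characters}, the variables $\nabla_n(x^k)$ thus have a joint centered gaussian limit with covariances $(k+1)(l+1)(p_{k+l+1}-p_{k+1}p_{l+1})$. This is the claim for polynomials. Lemmas \ref{deterministic} and \ref{variance} give
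\begin{equation}\label{uniform}
\esper[\nabla_n(f)^2]^{1/2}\leq6\,\|f'\|_\infty\qquad(n\geq3).
\end{equation}
Polynomials are dense in $\cont^1$, and the limiting covariance is continuous for the $\cont^1$ norm. So the convergence extends to all test functions.

To realize the limit in the dual space, let $w_x$ be the masses of the atoms $x$ of $X_\omega$, and let the $G_x$ be independent standard gaussian variables. With $u=(xf)'-f(0)$, put
$$\nabla_\infty(f)=\sum_x\sqrt{w_x}\,G_x\,u(x)-X_\omega(u)\sum_x\sqrt{w_x}\,G_x.$$
This has the required covariances. It is almost surely continuous in $f$, because $|u(x)|\leq2|x|\,\|f'\|_\infty$ and $\sum_x|x|\leq1$.
\end{proof}

\section{A change of measure for the rows, and a link with brownian matrices}\label{rows}

We now take the setting of \cite[Theorem 25]{Mel11}: the non-zero coordinates of $\omega$ are $\alpha_1\geq\cdots\geq\alpha_d>0$, with sum $1$. Their distinct values $\theta_1>\cdots>\theta_r$ are taken on blocks of indices $I_1,\ldots,I_r$, of sizes $d_1,\ldots,d_r$. We write $i\sim j$ when $i<j$ and $\alpha_i=\alpha_j$.

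The description of the RSK shape as a reweighted random walk is due to O'Connell \cite{OC03}, and the limit at a fixed time was computed in \cite{Joh01,ITW01,Kup02,HX13}. We combine these ideas with Scheff\'e's lemma, which makes Pitman operators unnecessary.

\subsection{Random words and processes of eigenvalues}

Take independent letters of law $\alpha$ in $\{1,\ldots,d\}$. Let $W_i(k)$ be the number of letters $i$ among the first $k$, and let $\Lambda(k)$ be the RSK shape of the word formed by these $k$ letters. The riffle shuffle considered in \cite{Mel11} is the standardization of such a word, and it has the same sequence of shapes. We use three classical facts.
\begin{enumerate}
\item By the RSK bijection \cite{Ful97}, $(\Lambda(k))_{k\leq n}$ follows a given chain of diagrams, growing by one box at a time from $\emptyset$ to $\lambda$, with probability $s_\lambda(\alpha)$, where $s_\lambda$ is the Schur polynomial. So $\Lambda(n)$ has law $(\dim\lambda)\,s_\lambda(\alpha)=\proba_{n,\omega}[\lambda]$. With $x_i=\lambda_i+d-i$, one has \cite[Chapter I]{Mac95}
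$$\dim\lambda=|\lambda|!\,\frac{\prod_{i<j}(x_i-x_j)}{\prod_ix_i!},\qquad s_\lambda(z)=\frac{\det(z_i^{x_j})}{\prod_{i<j}(z_i-z_j)},\qquad s_\lambda(1,\ldots,1)=\prod_{i<j}\frac{x_i-x_j}{j-i}.$$
\item By Greene's theorem \cite{Gre74}, $\Lambda_1(k)+\cdots+\Lambda_s(k)$ is the largest total length of $s$ disjoint weakly increasing subwords of the first $k$ letters.
\item Consider a standard brownian motion, started at $0$, in the space of traceless hermitian $e\times e$ matrices with scalar product $\mathrm{tr}(AB)$. Its eigenvalues, in decreasing order, form the \textbf{traceless Dyson process} of size $e$. Let $b$ be a standard brownian motion, started at $0$, in the zero-sum hyperplane of $\R^e$. On a time interval $[\varepsilon,1]$ with $\varepsilon>0$, the law of the Dyson process has density
\begin{equation}\label{dyson}
\mathbf 1_{\{b_1>\cdots>b_e\text{ on }[\varepsilon,1]\}}\;\prod_{i<j}\frac{(b_i(\varepsilon)-b_j(\varepsilon))\,(b_i(1)-b_j(1))}{\varepsilon\,(j-i)}
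\end{equation}
with respect to the law of $b$. This is the eigenvalue density of the gaussian unitary ensemble at time $\varepsilon$ \cite[Theorem 2.5.2]{AGZ09}, followed by the Doob transform of killed brownian motion by the Vandermonde determinant \cite{Dys62,Gra99}.
\end{enumerate}

For a partition $\lambda$ with at most $d$ rows, define two weights
$$\varphi(\lambda)=\dim\lambda\;\frac{\prod_i\lambda_i!}{|\lambda|!}=\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{\lambda_i+j-i},\qquad\psi(\lambda)=\frac{s_\lambda(\alpha)}{\prod_i\alpha_i^{\lambda_i}},$$
and put $\kappa=\prod_{\alpha_i>\alpha_j}(1-\alpha_j/\alpha_i)$.

\begin{lemma}\label{weights}
Suppose that $\lambda=nt\alpha+\sqrt n\,(y+o(1))$, with $t>0$ and $y_i>y_j$ whenever $i\sim j$. Then
$$\varphi(\lambda)=(\kappa+o(1))\prod_{i\sim j}\frac{y_i-y_j}{\sqrt n\;t\alpha_i},\qquad\psi(\lambda)=(\kappa^{-1}+o(1))\prod_{i\sim j}\frac{\sqrt n\,(y_i-y_j)}{j-i}.$$
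\end{lemma}

\begin{proof}
The first estimate can be read on the product formula. For the second, take the Laplace expansion of $\det(z_i^{x_j})$ along the blocks of rows $I_1,\ldots,I_r$. It is a sum over the splittings of the columns into sets $K_1,\ldots,K_r$ with $|K_u|=d_u$. By homogeneity and the value of a Schur polynomial at $(1,\ldots,1)$, as $z\to\alpha$,
$$\frac{\det(z_i^{x_j})_{i\in I_u,\,j\in K_u}}{\prod_{i<j\in I_u}(z_i-z_j)}\longrightarrow\theta_u^{\,\sum_{j\in K_u}x_j-\binom{d_u}2}\;\frac{\prod_{i<j\in K_u}(x_i-x_j)}{\prod_{i<j\in I_u}(j-i)}.$$
After division by the remaining factors $\prod_{\alpha_i>\alpha_j}(\alpha_i-\alpha_j)$, the splitting $K_u=I_u$ contributes exactly $\kappa^{-1}\prod_{i\sim j}\frac{x_i-x_j}{j-i}$ to $\psi(\lambda)$. This splitting is the unique maximizer of $\sum_u\log\theta_u\sum_{j\in K_u}\alpha_j$, so the other contributions are exponentially small in $n$.
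\end{proof}

\subsection{The functional limit theorem}

For a path $P(0),\ldots,P(n)$ in $\mathbb Z^d$, interpolated linearly, write $\widehat P(t)=(P(nt)-nt\alpha)/\sqrt n$.

\begin{theorem}[M\'eliot]\label{geometry}
Let $\xi^{(1)},\ldots,\xi^{(r)}$ be independent traceless Dyson processes, the coordinates of $\xi^{(u)}$ being indexed by $I_u$. Let $B$ be an independent brownian motion in $\R^r$ with covariance matrix $(\delta_{uv}\theta_u/d_u-\theta_u\theta_v)_{u,v}$. As $n\to\infty$, the process $\widehat\Lambda$ converges in law in $\cont([0,1],\R^d)$ to the process $L$ given by
$$L_i=B_u+\sqrt{\theta_u}\;\xi^{(u)}_i\qquad(i\in I_u).$$
\end{theorem}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and let $m=\lfloor\varepsilon n\rfloor$. A chain of diagrams from $\mu\in\ym_m$ to $\lambda\in\ym_n$ is followed by $\Lambda$ with probability $(\dim\mu)\,s_\lambda(\alpha)$, and by $W$ with probability $\frac{m!}{\prod_i\mu_i!}\prod_i\alpha_i^{\lambda_i}$. So between the times $m$ and $n$, the law of $\Lambda$ has density
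$$R_n=\varphi(W(m))\,\psi(W(n))$$
with respect to the law of $W$, where we set $R_n=0$ unless $W(m),\ldots,W(n)$ are all partitions.

By the theorems of Donsker and Skorohod, we may assume that $\widehat W$ converges uniformly, almost surely, to a brownian motion $U$ with covariance matrix $(\delta_{ij}\alpha_i-\alpha_i\alpha_j)_{i,j}$. For $i\sim j$, the minimum of $U_i-U_j$ on $[\varepsilon,1]$ is almost surely non-zero. Coordinates of $W$ in different blocks are eventually in the right order at all times from $m$ to $n$, because their drifts differ. Lemma \ref{weights} thus gives, almost surely,
$$R_n\longrightarrow R=\prod_{i\sim j}\mathbf 1_{\{U_i>U_j\text{ on }[\varepsilon,1]\}}\,\frac{(U_i(\varepsilon)-U_j(\varepsilon))\,(U_i(1)-U_j(1))}{\varepsilon\,\alpha_i\,(j-i)}.$$
For $i\in I_u$, write $U_i=B_u+\sqrt{\theta_u}\,b_i^{(u)}$, where $B_u$ is the mean of $U$ over the block. The covariances of $U$ show that $B,b^{(1)},\ldots,b^{(r)}$ are independent, that $B$ has the law stated in the theorem, and that each $b^{(u)}$ is a standard brownian motion in its hyperplane. Moreover, $R$ is the product of the densities \eqref{dyson} of the $b^{(u)}$. Hence $\esper[R]=1=\esper[R_n]$, and $R_n\to R$ in $\mathrm L^1$ by Scheff\'e's lemma. For every bounded continuous function $\Phi$ on $\cont([\varepsilon,1],\R^d)$, it follows that
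$$\esper[\Phi(\widehat\Lambda)]=\esper[R_n\,\Phi(\widehat W)]\longrightarrow\esper[R\,\Phi(U)]=\esper[\Phi(L)].$$

It remains to control the interval $[0,\varepsilon]$. Let $M_k=\max_{l\leq k,\,i\leq d}|W_i(l)-l\alpha_i|$. We claim that for $s\leq d$,
$$\Big|\sum_{i\leq s}(\Lambda_i(k)-k\alpha_i)\Big|\leq2d^3M_k.$$
The lower bound follows from Greene's theorem, applied to the constant subwords with letters $1,\ldots,s$. For the upper bound, take $s$ disjoint weakly increasing subwords. Each of them changes letter at most $d-1$ times, so $\{1,\ldots,k\}$ splits into at most $d^2$ intervals on which they are all constant. On such an interval, of length $l$, they use at most $s$ distinct letters, hence at most $l(\alpha_1+\cdots+\alpha_s)+2sM_k$ positions. Summing over the intervals proves the claim.

Doob's inequality gives $\esper[M_k]=O(\sqrt k)$, so $\limsup_n\esper[\sup_{t\leq\varepsilon}|\widehat\Lambda(t)|]=O(\sqrt\varepsilon)$. Since $L$ is continuous and starts at $0$, the theorem follows by letting $\varepsilon\to0$.
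\end{proof}

\section{Extension to the Hecke algebras}\label{quantum}

Fix $q>0$. The \textbf{Hecke algebra} $\hecke_q(\sym_n)$ is generated by $T_1,\ldots,T_{n-1}$, subject to the braid relations and to $(T_i-q)(T_i+1)=0$. It is semisimple, and its irreducible modules have the same labels, dimensions and branching rules as those of $\sym_n$ \cite{GP00}. Let $\chi^\lambda(q,\cdot)$ be their normalized characters. The extremal characters $\chi^\omega(q,\cdot)$ of $\hecke_q(\sym_\infty)$ are obtained from them by formula \eqref{mean}, with the same measures $\proba_{n,\omega}$ \cite{KV89}.

For $\mu\in\ym_k$, let $T_\mu$ be the product $T_1\cdots T_{k-1}$ with the factors $T_{\mu_1},T_{\mu_1+\mu_2},\ldots$ omitted. The character table of $\sym_k$ is invertible, so there are unique coefficients $c_{\mu\rho}(q)$ such that
\begin{equation}\label{linear}
\chi^\lambda(q,T_\mu)=\sum_{\rho\in\ym_k}c_{\mu\rho}(q)\,\chi^\lambda(\rho)
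\end{equation}
for all $\lambda\in\ym_k$. Here $\chi^\lambda(\rho)$ is the value on an element of $\sym_k$ of cycle type $\rho$. In the notation of \cite{Mac95}, Ram's formula \cite{Ram91} gives the real values
$$c_{\mu\rho}(q)=\frac{\langle h_\mu,p_\rho\rangle}{z_\rho}\;\frac{\prod_i(q^{\rho_i}-1)}{(q-1)^{\ell(\mu)}},$$
extended by continuity at $q=1$.

\begin{theorem}[M\'eliot]
Under $\proba_{n,\omega}$, the variables $\sqrt n\,(\chi^\lambda(q,T_\mu)-\chi^\omega(q,T_\mu))$ converge jointly in law to centered gaussian variables. The covariance of the limits indexed by $\mu$ and $\nu$ is
$$\sum_{|\rho|=|\mu|,\ |\pi|=|\nu|}c_{\mu\rho}(q)\,c_{\nu\pi}(q)\,C_\omega(\rho,\pi).$$
\end{theorem}

\begin{proof}
Let $|\lambda|\geq k$. The restrictions of $\chi^\lambda(q,\cdot)$ to $\hecke_q(\sym_k)$ and of $\chi^\lambda$ to $\sym_k$ are convex combinations of normalized irreducible characters with the same weights. So \eqref{linear} holds for all such $\lambda$, and, after averaging, with $\omega$ in place of $\lambda$. The variables of the statement are thus fixed linear combinations of those of Theorem \ref{characters}.
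\end{proof}

\section*{Conclusion}

The gaussian fluctuations of the characters of $\sym_\infty$, and of its Hecke algebra, come from the independence that multiplicativity creates on a Young subgroup. For the random measures, the same independence gives the bound \eqref{uniform}, which is uniform on the Thoma simplex. For the rows, the brownian matrices appear through the limit of an explicit density.

The block argument does not give the finer estimates that \cite{FMN16,FMN20} draw from the higher cumulants. When the covariances $C_\omega$ vanish, as they do for the Plancherel measures, Theorem \ref{characters} holds with a degenerate limit, and the fluctuations at smaller scales require other methods.

\end{document}
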